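# Dynamical stability and Hawking spectrum of a spin-sonic horizon in a coherently coupled Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a spin-sonic black hole with an inhomogeneous Rabi coupling can emit stationary Hawking radiation. For a step-like horizon we obtain a necessary and sufficient stability condition, valid at any coupling strength. It shows that the step between a gapless exterior and a Rabi-coupled interior is always unstable, with exactly one growing mode, and that a weak exterior coupling can stabilize it. For smooth horizons at weak coupling we derive the growth or decay rate $\gamma$ for an arbitrary monotonic interaction profile, and evaluate it in closed form for a hyperbolic tangent. The same rate controls the emission: the greybody factor is proportional to $\omega^2/(\omega^2+\gamma^2)$, while the Hawking temperature is unchanged at leading order.

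## 1. Introduction

Hawking's prediction that black holes radiate [1] has a counterpart in any fluid that accelerates through its speed of sound [2]. In atomic condensates this emission has been studied in detail [3] and reported in experiments [4]. Two-component condensates add a spin channel, which can have a horizon of its own [5] and becomes massive under a coherent coupling [6].

Berti, Fernandes, Butera, Recati, Wouters and Carusotto [7] studied a spin-sonic horizon with the coupling applied only inside the black hole. From the scattering matrix of a sharp step they found a thermal spectrum with a greybody factor quadratic in frequency, and a strong oscillating signal in the phase correlations. Their simulations also showed unstable spin modes when the Rabi frequency varied over less than about 1.5 healing lengths. They left the origin of these modes open.

A stationary scattering calculation describes the late-time state only if the flow is stable. In a scalar condensate, the single step-like horizons examined in Refs. [8–10] were found to be stable, and the black-hole laser instability needs two horizons [11]. Here we show that the Rabi-coupled step of Ref. [7] is unstable for every nonzero coupling. We also identify stable horizons and derive their Hawking spectrum.

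Our main tool is the matching determinant, or Evans function, whose zeros were sought numerically in Refs. [8, 9]. Deducing an instability from its sign at the origin is a standard idea [12]. For smooth profiles we build on the zero-frequency analysis of the uncoupled problem by Coutant and Weinfurtner [13].

After introducing the model in Sec. 2, we treat the step in Sec. 3 and smooth horizons in Sec. 4. The spectrum and the correlations are discussed in Secs. 5 and 6, and Sec. 7 concludes. The proofs are in the Appendices. All quoted numbers are direct evaluations of our formulas.

## 2. Spin excitations of a flowing mixture

We use the model of Ref. [7], in units $\hbar=2m=k_B=1$. A symmetric mixture of uniform density $n$ flows at velocity $v>0$. The Rabi frequency $\Omega(x)$ and the spin interaction constant $\kappa(x)$ depend on position, and an external potential keeps the background stationary.

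A spin perturbation multiplies the two order parameters by $1\pm(\rho+i\theta)$. The linearized Gross-Pitaevskii equations are

$$(\partial_t+v\partial_x)\rho=(-\partial_x^2+a)\theta,\qquad(\partial_t+v\partial_x)\theta=-(-\partial_x^2+b)\rho,\tag{1}$$

where $a=\Omega\ge0$ and $b=\Omega+\kappa n\ge0$. For $\Psi=(\theta,\rho)^T\propto e^{\lambda t}$ they become

$$-\Psi''+U\Psi+J(\lambda\Psi+v\Psi')=0,\qquad U=\begin{pmatrix}a&0\\0&b\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{2}$$

An *unstable mode* is a square-integrable solution on the line with $\operatorname{Re}\lambda>0$. We call the flow *stable* if it has none.

In a uniform region $(\omega-vk)^2=(k^2+a)(k^2+b)$, and the Landau critical velocity is $c=\sqrt a+\sqrt b$. Labels $u$ and $d$ refer to $x\to-\infty$ and $x\to+\infty$, and a black hole has $c_d<v<c_u$. For $\Omega_u=0$ the exterior healing length is $\xi_u=2/c_u$.

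## 3. The step-like spin-sonic black hole

Let $a$ and $b$ jump at $x=0$. On each side, solutions proportional to $e^{zx}$ satisfy

$$(z^2-a)(z^2-b)+(\lambda+vz)^2=0.\tag{3}$$

For $\operatorname{Re}\lambda>0$, two roots have positive real part. Call their sum $s(\lambda)$, and define

$$R=s^2+v^2,\qquad r=\frac{b-a}{R},\qquad \ell=\frac{2\lambda}{s}.$$

These obey

$$\ell^2=R(1+r^2)-2(a+b),\tag{4}$$

which is a cubic equation for $s^2$. Appendix A shows that the unstable modes correspond to the zeros of

$$E(\lambda)=s_u^2+s_d^2+v^2-(a_u+b_u+a_d+b_d)+s_us_d+\ell_u\ell_d+r_ur_d\,(v^2-s_us_d).\tag{5}$$

**Result 1.** *A step with $c_d<v<c_u$ is unstable if and only if*

$$\sqrt{b_u}\,(a_d-a_u)>\sqrt{a_u}\,(b_u-b_d).\tag{6}$$

*It then has exactly one unstable mode, whose rate $\gamma$ is the unique positive zero of $E$. If the two sides of (6) are unequal, the number of unstable modes is the same for a smoothed profile $U(x/\sigma)$ with exponential tails and sufficiently small $\sigma$.*

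The proof is in Appendices B and C. The criterion does not involve $v$, and it has three direct consequences.

- A step with uniform Rabi frequency, as in Ref. [6], is stable.
- **A step with $\Omega_u=0$ is unstable for every $\Omega_d>0$.** In this case $E(0)=-2\Omega_d$. This covers all the Rabi-coupled steps of Ref. [7], including the one near the ferromagnetic critical point.
- A small exterior coupling restores stability, at the price of an exterior gap. For small $\Omega_d$ the threshold is only $\Omega_u\simeq\kappa_u\Omega_d^2/[(\kappa_u-\kappa_d)^2n]$.

For $\Omega_u=0$, set $\mu=\sqrt{c_u^2-v^2}$. At $\Omega_d=0$, Eq. (5) gives $E'(0)=2(\kappa_u-\kappa_d)n\,(c_u+v)/(\mu c_uv)$. Hence

$$\gamma=\Omega_d\,\frac{c_uv}{c_u+v}\,\frac{\mu}{(\kappa_u-\kappa_d)n}+O(\Omega_d^2).\tag{7}$$

The main example of Ref. [7] has $v=3c_u/4$, $\kappa_d=0.17\kappa_u$ and $\Omega_d=0.12\kappa_dn$. In units $\kappa_un=1$ one finds $E(0.006)\simeq-0.0046$ and $E(0.007)\simeq0.0016$, so $\gamma\simeq0.0067$. This is more than a tenth of the Hawking cutoff frequency $\omega_*\simeq0.05$. An exterior coupling $\Omega_u=0.03\,\Omega_d$ already makes this step stable.

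The mechanism is easiest to see for $\kappa_d=0$. The outgoing static wave in the interior is $\rho+i\theta\propto e^{-ik_0x}$, where $k_0$ is the smaller root of $k_0(v-k_0)=\Omega_d$. Matching it to the exterior evanescent wave, which has $\rho'=\mu\rho$, gives a spin current $\theta'+v\rho=(\Omega_d/\mu)\theta$ at the horizon. A boundary that pins the phase would give the opposite sign. The Rabi field behind a sharp horizon therefore acts on the exterior phase as a spring of negative stiffness.

## 4. Smooth horizons

We now keep the exterior gapless and write $\Omega(x)=\Omega_df(x)$. The functions $f\ge0$ and $\kappa\ge0$ are continuously differentiable and approach their limits exponentially, with $f(-\infty)=0$ and $f(+\infty)=1$. We assume that $\kappa$ is non-increasing and that $\kappa_dn<v^2<\kappa_un$. The function $f$ need not be monotonic.

Following Ref. [13], let $\chi$ be the real solution of

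$$\chi''+[v^2-\kappa(x)n]\chi=0\tag{8}$$

that decays upstream. Downstream, $\chi\simeq\mathcal A\cos(k_1x+\varphi)$ with $k_1=\sqrt{v^2-\kappa_dn}$. Oscillatory integrals are defined by inserting $e^{-\eta x}$ and letting $\eta\to0^+$. We write

$$I=\int\chi\,dx,\qquad\langle G\rangle=\frac1I\int\chi G\,dx .$$

**Result 2.** *For every such profile $I\neq0$. For all sufficiently small $\Omega_d$ there is a real rate*

$$\gamma=-\frac{c_uv}{c_u+v}\left\langle\int_{-\infty}^x\Omega(x')\,dx'\right\rangle+O(\Omega_d^2)\tag{9}$$

*such that the flow is stable if $\gamma\le0$. If $\gamma>0$, the flow has exactly one unstable mode, with $\lambda=\gamma$.*

The proof is in Appendices C and D. The rate $\gamma$ is the displacement of the Goldstone mode of the relative phase. The weight $\chi$ oscillates inside the horizon, so a positive $\Omega$ can displace it in either direction.

Consider the profile of Ref. [7], with $f=[1+\tanh(x/\sigma)]/2$ and $\kappa=\kappa_u+(\kappa_d-\kappa_u)f$. Set $p=\mu\sigma/2$ and $q=k_1\sigma/2$. Appendix E gives

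$$\gamma=-\Omega_d\,\frac{\sigma}{2}\,\frac{c_uv}{c_u+v}\,S(p,q)+O(\Omega_d^2),\tag{10}$$

$$S(p,q)=2\operatorname{Re}\big[\psi(1+p+iq)-\psi(1+iq)\big]-\frac{p}{p^2+q^2},\tag{11}$$

where $\psi$ is the digamma function. It also proves that

$$S<0\quad\text{if }p^2+q^2\le3/\pi^2,\qquad\qquad S>0\quad\text{if }p\ge1.\tag{12}$$

At weak coupling, narrow horizons are therefore unstable and wide ones are stable.

For $\sigma\to0$, Eq. (10) reproduces Eq. (7), which was obtained independently. For large $\sigma$, $S\to\ln(1+p^2/q^2)$, and the average in (9) becomes the integral of $\Omega$ up to the horizon. Only the exterior coupling then matters, as relativistic causality would require.

With the values of $v$ and $\kappa_d$ used above, (12) gives instability for $\sigma\le0.60\,\xi_u$ and stability for $\sigma\ge1.52\,\xi_u$. The function $S$ changes sign near $0.8\,\xi_u$. This is about half the threshold reported in Ref. [7], whose simulations were performed at finite coupling on a discretized ring.

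## 5. Hawking temperature and greybody factor

Let $\mathcal M$ be the scattering matrix in the notation of Ref. [7], where $d2$ is the negative-norm interior branch. The emission spectrum is $N=|\mathcal M_{ud2}|^2$, and the greybody factor is $\Gamma=1-|\mathcal M_{uu}|^2$. The Hawking temperature is defined by $N=\Gamma/(e^{\omega/T_H}-1)$.

**Result 3.** *For the profiles of Sec. 4, at small $\omega>0$ and small $\Omega_d$,*

$$\Gamma=\Gamma_0\,\frac{\omega^2}{\omega^2+\gamma^2},\qquad N=\Gamma_0T_0\,\frac{\omega}{\omega^2+\gamma^2},\qquad T_H=T_0,\tag{13}$$

*each up to a factor $1+O(\omega+\Omega_d)$, uniformly in $\omega/\gamma$. Here $\gamma$ is the exact rate of Result 2, and*

$$\Gamma_0=\frac{4c_uv}{(c_u+v)^2},\qquad T_0=\frac{k_1\mathcal A^2}{4vI^2}.\tag{14}$$

The constants (14) are those of the uncoupled horizon and are not new [13]. For the uncoupled step of Ref. [7] they give $\Gamma_0=48/49$ and $T_0\simeq0.68\,\omega_*$, the values found there.

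For $\omega\ll|\gamma|$, Eq. (13) yields the laws $\Gamma\propto\omega^2$ and $N\propto\omega$ of Ref. [7], now with their coefficients. The spectrum peaks at $\omega\simeq|\gamma|$, so on a stable horizon the peak measures the relaxation rate of the relative phase. At the stability boundary the $1/\omega$ divergence returns, even though the interior is gapped.

Only $\gamma^2$ enters (13). This explains why a real-frequency calculation gives a regular thermal spectrum for an unstable horizon as well.

For the step, the greybody factor has a closed form at any coupling and at every frequency that propagates upstream (Appendix B):

$$\Gamma(\omega)=1-\left|\frac{E|_{s_u\to\bar s_u}}{E}\right|^2_{\lambda=-i\omega}.\tag{15}$$

The replacement is made in $r_u$ and $\ell_u$ too.

## 6. Two-point correlations

An unstable mode rules out a stationary Hawking state. Write (1) as $J\partial_t\Psi=-H\Psi$, where $H=-\partial_x^2+U+vJ\partial_x$ is real and symmetric.

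The operator $H+\gamma J$ is Fredholm of index zero, because (3) has two roots in each half-plane at both ends. If it has a kernel, so does its transpose $H-\gamma J$. Let $\Psi_-$ be a real vector in the latter kernel. The field quadrature $\hat X=\int\Psi_-^TJ\hat\Psi\,dx$ then obeys $d\hat X/dt=\gamma\hat X$, so

$$\langle\hat X^2(t)\rangle=e^{2\gamma t}\langle\hat X^2(0)\rangle .$$

The initial value is nonzero by the uncertainty principle. Hence no stationary state has finite fluctuations of $\hat X$.

The growing mode $(\theta_*,\rho_*)$ contributes a term proportional to $e^{2\gamma t}\theta_*(x)\theta_*(x')$ to the phase correlations. In the example of Sec. 3, $\theta_*$ is a damped oscillation of wave number about $0.2/\xi_u$ in the interior, so this term is a growing checkerboard. Ref. [7] saw such a pattern for sharp horizons, but described its growth as a power law. The growth we find is exponential.

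## 7. Conclusions and future perspectives

We have obtained the complete stability diagram of the step-like spin-sonic black hole. With a gapless exterior and a coupled interior, the instability belongs to the continuum Bogoliubov equations and needs no second horizon. A weak exterior coupling removes it, and so does a smooth profile when the coupling is weak. In the latter case a single rate determines both the stability and the low-frequency greybody factor.

Our statements concern linear stability on the infinite line. Result 1 holds at any coupling, whereas Results 2 and 3 require $\Omega_d$ to lie below a profile-dependent bound that we have not made explicit. We have not proved that $S$ changes sign only once as $\sigma$ increases. The critical width at finite coupling and the nonlinear saturation of the mode remain open.

## Appendix A. The matching determinant

For $\operatorname{Re}\lambda>0$ no root of (3) is imaginary, since $a,b\ge0$. At large $\lambda$ we have $z^4\simeq-\lambda^2$, so there are two roots in each half-plane and $s^2\sim2\lambda$.

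The quartic has no cubic term and factors as $(z^2-sz+d_+)(z^2+sz+d_-)$. The coefficients of $z^2$ and $z$ give $2d_\pm=R-a-b\pm v\ell$. The constant term gives (4).

With Pauli matrices $\sigma_x$ and $\sigma_z=\operatorname{diag}(1,-1)$, define

$$K_\pm=\tfrac12\big[\pm s+(v\pm\ell)J-r(\pm s\sigma_z+v\sigma_x)\big].$$

By (4), $K_\pm$ has trace $\pm s$ and determinant $d_\pm$. Using $J\sigma_z=\sigma_x$, one finds $(\pm s-vJ)K_\pm=d_\pm+U+\lambda J$. The Cayley-Hamilton theorem then gives

$$-K_\pm^2+U+J(\lambda+vK_\pm)=0 .$$

Thus the solutions that decay at $\mp\infty$ are exactly $e^{K_\pm x}\Psi(0)$.

Continuity of $\Psi$ and $\Psi'$ at the step requires $\det(K_+^u-K_-^d)=0$. We have

$$4\det(K_+^u-K_-^d)=(s_u+s_d)^2+(\ell_u+\ell_d)^2-(r_us_u+r_ds_d)^2-v^2(r_u-r_d)^2,$$

which equals $2E$ by (4).

## Appendix B. Counting the unstable modes of the step

**Inequalities for one medium.** Let $Q$ be the quadrant $\operatorname{Re}\lambda>0$, $\operatorname{Im}\lambda>0$. With $\tilde c=\sqrt b-\sqrt a$, Eq. (4) reads

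$$4\lambda^2=s^2(R-c^2)(R-\tilde c^2)/R.\tag{B1}$$

If $s^2$ is real, so is $\lambda^2$. Since $s^2\sim2\lambda$, it follows that $\operatorname{Im}R>0$ throughout $Q$, and hence $s\in Q$.

The imaginary part of (B1) is

$$4\operatorname{Im}\lambda^2=\operatorname{Im}R\,\big[2\operatorname{Re}R-v^2-2(a+b)+v^2|r|^2\big].$$

The left side is positive and $a+b\ge|b-a|=|r||R|$. Therefore

$$2\operatorname{Re}R>v^2(1-|r|^2)+2|r||R|.\tag{B2}$$

This excludes $|r|=1$. Since $r\to0$ at infinity, $|r|<1$ throughout $Q$. Then (B2) gives $|R|>v^2(1+|r|)/2>v^2|r|$, and also

$$|s|^4=|R|^2-2v^2\operatorname{Re}R+v^4<(|R|-v^2|r|)^2 .$$

Combining these,

$$|r|(|s|^2+v^2)\le|r||R|+v^2|r|(1-|r|)<|R|.\tag{B3}$$

Finally, $\operatorname{Re}\ell>0$ because $\lambda,s\in Q$, and $\operatorname{Im}\ell^2=(1-|r|^2)\operatorname{Im}R>0$. Hence $\ell\in Q$.

**Positivity.** Write $s=x+iy$ on each side, and set $G=(b_u-a_u)(b_d-a_d)/|R_uR_d|^2$. Using $s\bar R=x(v^2+|s|^2)+iy(v^2-|s|^2)$ in (5),

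$$\begin{aligned}\operatorname{Im}E=\operatorname{Im}(\ell_u\ell_d)+\Big\{&2x_uy_u\big[1-Gv^2\operatorname{Re}R_d\big]\\&+x_uy_d\big[1-G(v^2+|s_u|^2)(v^2-|s_d|^2)\big]+(u\leftrightarrow d)\Big\}.\end{aligned}$$

Now $|G|=|r_ur_d|/|R_uR_d|$, while $|\operatorname{Re}R|$ and $|v^2-|s|^2|$ are both at most $|R|$. By (B3) and $|r|<1$, every square bracket is positive. Thus

$$\operatorname{Im}E\ge\operatorname{Im}(\ell_u\ell_d)>0\quad\text{in }Q.\tag{B4}$$

Since $E(\bar\lambda)=\overline{E(\lambda)}$, all zeros in the right half-plane are real. Moreover $E'>0$ on the positive axis, since otherwise the Taylor expansion would give nearby points of $Q$ with $\operatorname{Im}E<0$. As $E\sim8\lambda$ at infinity, there is one simple zero if $E(0^+)<0$, and none otherwise.

**The value at the origin.** As $\lambda$ decreases from $+\infty$ to $0$, the right side of (B1) stays positive, so $s^2\to\max(0,c^2-v^2)$. Upstream this gives $R_u=c_u^2$, $\ell_u=0$ and $r_u=\tilde c_u/c_u$. Downstream it gives $s_d=0$ and $v^2r_d=b_d-a_d$, with $\ell_d$ finite. Therefore

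$$E(0^+)=\frac{2}{c_u}\Big[\sqrt{a_u}\,(b_u-b_d)-\sqrt{b_u}\,(a_d-a_u)\Big],$$

which proves (6).

**Real frequencies.** The quantities $s$, $r$, $\ell$ and $K_\pm$ extend continuously to $\operatorname{Re}\lambda=0$, jointly in $\lambda$, $a$ and $b$. Indeed, $s$ is a root of a monic polynomial, so its limit points at a boundary point form a finite connected set, that is, a single point. Since $|R|\ge v^2/2$, the same argument applies to $\ell$ through (4).

For $\lambda=i\omega$ with $\omega>0$, (B4) gives $\operatorname{Im}E\ge4\omega^2x_uy_d/|s_us_d|^2$. Neither $x_u$ nor $y_d$ can vanish:

- If $y_d=0$, the right side of (B1) is non-negative because $v>c_d$.
- If $x_u=0$, then $0<R_u\le v^2<c_u^2$, and $|r_u|\le1$ gives $R_u\ge\tilde c_u^2$. The right side of (B1) is again non-negative.

Both cases contradict $\lambda^2<0$. Hence $E$ has no zeros on the imaginary axis, except possibly at the origin.

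**The greybody factor.** At real frequency the conserved norm flux is $\mathcal F=\operatorname{Im}\Psi^\dagger(\Psi'-vJ\Psi/2)$. The eigenvectors of $K_+(s_u)$ are the outgoing and evanescent polarizations $e_{\rm out}$ and $e_{\rm ev}$. The roots of (3) sum to zero and are symmetric under $z\to-\bar z$, so the eigenvectors of $K_+(\bar s_u)$ are $e_{\rm in}$ and $e_{\rm ev}$.

The matrices $K_+(s_u)-vJ/2$ and $K_+(\bar s_u)-vJ/2$ are adjoints of each other. The fluxes on the two planes of solutions are therefore opposite Hermitian forms, with $e_{\rm ev}$ in their kernel. For waves of unit flux it follows that $|\det(e_{\rm in},e_{\rm ev})|=|\det(e_{\rm out},e_{\rm ev})|$. Cramer's rule then gives (15).

## Appendix C. Smooth profiles away from zero frequency

Write (2) as $Y'=A(x)Y$ with $Y=(\Psi,\Psi')$. We use the conjugation lemma [14], which states the following. Suppose that $A$ is analytic in some parameters and tends to limits $A_\pm$ exponentially, locally uniformly in them. Then, near any parameter value, there are invertible matrices $P_\pm(x)=1+O(e^{-\beta|x|})$ on $\pm x\ge0$, with $\beta>0$. They are analytic in the parameters and map solutions of $Z'=A_\pm Z$ to solutions of $Y'=AY$.

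Applying $P_\pm$ to the solutions of Appendix A gives a *left* and a *right* plane of solutions, continuous up to $\operatorname{Re}\lambda=0$. Let $D$ be the determinant of bases of the two planes at $x=0$. Its zeros with $\operatorname{Re}\lambda>0$ are the unstable modes.

**A bound on the rates.** For an unstable mode, $u_\pm=\rho\pm i\theta$ satisfy

$$(\pm i\lambda-H_\pm)u_\pm=\tfrac12\kappa n\,u_\mp,\qquad H_\pm=-\partial_x^2\mp iv\partial_x+\tfrac12(a+b)\ge-v^2/4 .$$

Taking scalar products with $u_\pm$ and comparing imaginary parts gives $\|u_+\|=\|u_-\|$. One of $\pm i\lambda$ has non-positive real part, so

$$|\lambda|\le v^2/4+\tfrac12\sup|\kappa n|.\tag{C1}$$

**Narrow horizons.** The matrix $P_+$ can be defined by

$$P_+(x)=1-\int_x^\infty e^{A_+(x-y)}[A(y)-A_+]P_+(y)e^{-A_+(x-y)}\,dy,$$

and similarly for $P_-$. For a profile $U(x/\sigma)$ the integral operator has norm $O(\sigma)$, uniformly for bounded $\lambda$. Hence $D\to\pm E/2$ uniformly on a closed half-disc with radius larger than the bound (C1). If $E(0)\neq0$, Appendix B shows that $E$ has no zero on its boundary. Rouché's theorem completes the proof of Result 1.

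**The uncoupled flow.** Define

$$h=|\Psi'|^2+\Psi^\dagger U\Psi,\qquad\Phi=vh-2\operatorname{Re}[(\lambda\Psi+v\Psi')^\dagger\Psi'].$$

Multiplying (2) by $(\lambda\Psi+v\Psi')^\dagger$ and taking the real part gives the comoving energy balance

$$\Phi'+2h\operatorname{Re}\lambda=v\,\Psi^\dagger U'\Psi .$$

For $\Omega=0$ and $\kappa'\le0$, the right side is $-vn|\kappa'||\rho|^2$. Thus, for $\operatorname{Re}\lambda>0$ and any $L>0$,

$$\Phi(0)\ge vn\int_0^L|\kappa'||\rho|^2\ \text{ on the right plane},\qquad\Phi(0)\le-vn\int_{-L}^0|\kappa'||\rho|^2\ \text{ on the left plane}.$$

By continuity these inequalities also hold for $\operatorname{Re}\lambda=0$.

A solution in both planes therefore has $\rho=0$ on an interval where $\kappa'<0$. There $\theta''=0$ and $\lambda\theta+v\theta'=0$, which forces $\Psi\equiv0$ if $\lambda\neq0$.

By compactness and (C1), for small $\Omega_d$ all zeros of $D$ in the closed half-plane that could be unstable modes lie in an arbitrarily small neighbourhood of $\lambda=0$.

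## Appendix D. Expansion around the Goldstone mode

Let $\delta=(\lambda,\Omega_d)$, $W=v^2-\kappa n$ and $j=\theta'+v\rho$. Equation (2) becomes

$$j'=\Omega\theta-\lambda\rho,\qquad\rho''+W\rho=\lambda\theta+vj+\Omega\rho .$$

Define $g(x)=\int_x^\infty\chi$ and $\Lambda=\chi\rho'-\chi'\rho+vgj$. Then

$$\Lambda'=\lambda(\chi\theta-vg\rho)+\Omega(\chi\rho+vg\theta).\tag{D1}$$

**Basis of solutions.** At $\delta=0$ we have $\ell_d=k_1^2/v\ne0$. The implicit function theorem applied to (4) shows that $K_-^d$ is analytic near $\delta=0$. We can therefore choose the following solutions, analytic in $\delta$ and real for real $\delta$.

- $Y_1$ is the outgoing upstream phonon, $\theta\sim e^{zx}$ with $z=\lambda/(c_u-v)+O(\lambda^2)$. Asymptotically $j/\theta=\lambda/c_u+O(\lambda^2)$.
- $Y_2$ is the upstream evanescent wave. At $\delta=0$ it has $\rho=\chi$ and $j=0$.
- $Y_3$ and $Y_4$ correspond to the columns of $e^{K_-^dx}$. At $\delta=0$, $Y_3=Y_1$ is the Goldstone mode $\theta=1$, $\rho=0$. The solution $Y_4$ has $\rho\to1$ and $j=k_1^2/v$.

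At $\delta=0$, $\Lambda$ is conserved and vanishes on the independent solutions $Y_2$, $Y_3$ and $Y_4$. For $Y_4$ this follows from $k_1^2g-\chi'\to0$ at $+\infty$. Hence, at $\delta=0$,

$$\det(Z,Y_2,Y_3,Y_4)=C_0\Lambda(Z),\qquad C_0\ne0.\tag{D2}$$

**Proof that $I\ne0$.** Suppose that $I=g(-\infty)=0$, and consider $Y_4$ at $\delta=0$. It obeys $\rho''+W\rho=k_1^2$. Since $\Lambda=0$, the Wronskian $\chi\rho'-\chi'\rho$ tends to zero at $-\infty$. So $\rho$ has no growing part there, and $\rho\to-k_1^2/\mu^2$.

The function $e=\rho'^2+W\rho^2-2k_1^2\rho$ satisfies $e'=W'\rho^2\ge0$. But $e(-\infty)=k_1^4/\mu^2>0$ and $e(+\infty)=-k_1^2<0$, a contradiction.

**The rate.** Let $\dot Y_i$ denote the part of $Y_i$ linear in $\delta$. By (D2),

$$D=C_0\Lambda(\dot Y_1-\dot Y_3)\big|_{x=0}+O(|\delta|^2).$$

For $i=1,3$, Eq. (D1) gives $\Lambda(\dot Y_i)'=\lambda\chi+v\Omega g$. At $-\infty$, $\Lambda(\dot Y_1)\to vI\lambda/c_u$. At $+\infty$, $\Lambda(\dot Y_3)$ is a sum of polynomials times sinusoids, up to exponentially small terms, so it gives no boundary term in the regularized integral.

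Integrating from both ends, and then by parts,

$$D=C_0I\left[\lambda\Big(1+\frac v{c_u}\Big)+v\Big\langle\int_{-\infty}^x\Omega\Big\rangle\right]+O(|\delta|^2).\tag{D3}$$

Thus $D$ has a single zero $\gamma(\Omega_d)$ near the origin. It is real and is given by (9). Together with Appendix C, this proves Result 2. By analytic division,

$$D=C(\lambda-\gamma)[1+O(|\delta|)],\qquad C=C_0I(1+v/c_u).\tag{D4}$$

**The spectrum.** Set $\lambda=-i\omega$. Let $\tilde D$ be $D$ with $Y_1$ replaced by the incoming phonon, which has $j/\theta=-\lambda/c_u+O(\lambda^2)$. Then (D3) holds for $\tilde D$ with $c_u\to-c_u$.

The two phonon fluxes are odd in $\omega$, with modulus $\omega/c_u+O(\omega^3)$. Call the ratio of the outgoing to the incoming modulus $\nu=1+O(\omega^2)$. Cramer's rule gives

$$\Gamma|D|^2=|D|^2-\nu|\tilde D|^2 .$$

The right side is real-analytic in $(\omega,\Omega_d)$ and even in $\omega$. It vanishes at $\omega=0$ for all $\Omega_d$, because the two phonons coincide there. By (D3) it therefore equals $|C|^2\Gamma_0\,\omega^2[1+O(|\delta|)]$. Dividing by (D4) gives $\Gamma$ in (13).

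At $\delta=0$ the incoming $d2$ wave has $\rho\sim e^{\pm ik_1x}$ and $j=0$. Its flux has modulus $k_1$, and $|\Lambda|=k_1\mathcal A$. By (D2) and Cramer's rule, it produces $Y_1$ with an amplitude of modulus $|C_0|k_1\mathcal A\,[1+O(|\delta|)]/|D|$. Therefore

$$N=\frac{\omega}{c_uk_1}\,\frac{k_1^2\mathcal A^2}{I^2(1+v/c_u)^2(\omega^2+\gamma^2)}\,[1+O(|\delta|)],$$

which is (13). The statement on $T_H=\omega/\ln(1+\Gamma/N)$ follows.

## Appendix E. The hyperbolic tangent profile

With $y=2x/\sigma$ we have $f=1/(1+e^{-y})$, and (8) reads $\chi_{yy}=[p^2-(p^2+q^2)f]\chi$. The quantity needed in (10) is $S=\langle\ln(1+e^y)\rangle$. In this Appendix $\Gamma$ denotes Euler's function.

Up to normalization,

$$\hat\chi(t)=\int\chi e^{-ty}dy=\frac{\Gamma(p-t)\Gamma(t+iq)\Gamma(t-iq)}{\Gamma(1+p+t)},\qquad0<\operatorname{Re}t<p .$$

To see this, note that the right side obeys $(t^2+q^2)\hat\chi(t)=[p^2-(t+1)^2]\hat\chi(t+1)$. A contour shift then shows that its inverse transform solves the differential equation, and this solution decays at $-\infty$. In particular,

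$$\langle y\rangle=-\hat\chi'(0)/\hat\chi(0)=\psi(p)+\psi(1+p)-2\operatorname{Re}\psi(1+iq).$$

It remains to find $B(p)=\langle\ln(1+e^{-y})\rangle$. Define

$$h_p(t)=\frac{\pi\hat\chi(t)}{\hat\chi(0)\sin\pi t},\qquad[X]=\frac1{2\pi i}\int h_p(t)X(t)\,dt,$$

where the contour is a vertical line with $0<\operatorname{Re}t<\min(1,p)$.

The Mellin representations of $\ln(1+z)$ and $z/(1+z)$ give $B(p)=[1/t]$ and $[1]=\langle1-f\rangle$. Integrating the differential equation gives $\langle1-f\rangle=q^2/(p^2+q^2)$.

Since $h_{p+1}/h_p=(p+1)(p-t)/[p(1+p+t)]$,

$$B(p)-B(p+1)=\frac{2p+1}{p}\Big[\frac1{t+p+1}\Big].$$

Next, integrate the identity $(p-t-1)h_p(t+1)=-(t^2+q^2)h_p(t)/(t+p+1)$ along the contour. Shifting the left side back crosses only the pole of $(p-t)h_p(t)$ at $t=1$, whose residue is $-q^2/(p+1)$. The result is

$$\big((p+1)^2+q^2\big)\Big[\frac1{t+p+1}\Big]=[1]+\frac{q^2}{p+1}.$$

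Combining the last two equations,

$$B(p)-B(p+1)=w(p)+w(p+1),\qquad w(p)=\frac{q^2}{p(p^2+q^2)} .$$

For $p>1$ and $\operatorname{Re}t=1/2$ we have $|\Gamma(p-t)/\Gamma(1+p+t)|\le1/(p^2-1/4)$. Hence $B(p)=O(1/p)$ at fixed $q$, and the recurrence can be summed. Using $\sum_{m\ge0}w(p+m)=\operatorname{Re}\psi(p+iq)-\psi(p)$,

$$S=\langle y\rangle+B(p)=\operatorname{Re}\big[\psi(p+iq)+\psi(1+p+iq)-2\psi(1+iq)\big].\tag{E1}$$

This is (11).

**Signs.** The series for $\psi$ gives

$$S+\frac p{p^2+q^2}=2p\sum_{m\ge1}\frac{m(m+p)-q^2}{(m^2+q^2)((m+p)^2+q^2)}<\frac{\pi^2p}{3},$$

which proves the first half of (12).

For the second half, $\operatorname{Re}\psi'$ is harmonic in $\operatorname{Re}z\ge1/2$ and vanishes at infinity. On the boundary it equals $\pi^2/[2\cosh^2(\pi\operatorname{Im}z)]>0$, so it is positive throughout. Thus $\operatorname{Re}\psi(x+iq)$ increases strictly for $x\ge1/2$, and (E1) is positive for $p\ge1$.
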